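# Exact Adaptive Rates for Mixed Discrete-Continuous Distributions with Multiscale Mixtures of Normals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian estimation of a distribution with continuous coordinates and ordered discrete coordinates whose supports may grow with the sample size. Norets and Pelenis found a lower bound on the total variation error under anisotropic smoothness, and showed that a mixture of normals attains it up to a power of $\log n$. We prove that their prior cannot avoid a logarithmic loss. We then construct a finite mixture of normals with Dirichlet weights on a geometric sequence of scales. Whenever at least one coordinate is continuous, its posterior contracts at exactly the rate of the lower bound. The prior involves neither the sample size, nor the smoothness, nor the support sizes. The true density may vanish and needs only finitely many moments.

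**Keywords:** Bayesian nonparametrics, exact adaptation, posterior contraction, multiscale mixtures, latent variables.

## 1. Introduction

Mixtures of normals are a standard tool for Bayesian density estimation, and they are known to adapt to unknown smoothness. The results of Kruijer, Rousseau and van der Vaart (2010) and Shen, Tokdar and Ghosal (2013) give the minimax rate multiplied by a power of $\log n$.

Latent variables extend these models to data with discrete coordinates. Norets and Pelenis (2018, 2022), henceforth NP, allow the discrete supports to grow. They derive a lower bound $\Gamma_n$ on the estimation rate and prove posterior contraction at $\Gamma_n(\log n)^t$. For a twice differentiable univariate density with normal tails, for example, their theorem requires $t>6/5$. We ask whether a mixture of normals can attain $\Gamma_n$ itself.

We give two answers. For the prior of NP, it cannot: with one continuous coordinate of smoothness $\beta$, a factor $(\log n)^{\beta/(2\beta+1)}$ is unavoidable (Theorem 3.2). For a mixture that uses several scales at once, it can (Theorem 4.1 and Corollary 4.1). The second result also holds under weaker assumptions than those of NP. It covers every problem with a continuous coordinate, and every purely discrete problem in which it is optimal to smooth over some coordinate. In the one remaining case, a purely discrete distribution on $N$ points with no smoothing, we obtain $\{(N/n)\log(n/N)\}^{1/2}$. This improves the bound of NP but does not reach $(N/n)^{1/2}$.

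Exact adaptive rates are available for other kinds of priors. Scricciolo (2006) and Ghosal, Lember and van der Vaart (2008) obtain them by averaging over smoothness levels. Gao and Zhou (2016) obtain them for bounded log-densities on an interval, using a series prior with a separate scale for each block of coefficients. The closest recent result is due to Norets and Petterson (2026). It treats conditional densities given by squared polynomial series, with a prior that depends on $n$. Its rate is exact for densities bounded away from zero and carries a logarithmic factor when they may vanish. We know of no earlier exact adaptive rate for a mixture of normals, even for univariate continuous data.

Multiscale mixtures appear in Canale and Dunson (2016) and Stefanucci and Canale (2021). Naulet and Rousseau (2017) use several scales to handle heavy tails in regression. Our level weights play the part of the block scales of Gao and Zhou. We also borrow the iterated kernel correction of Rousseau (2010) and Kruijer et al. (2010), and the discretization of Gaussian convolutions by Poisson summation (Maz'ya and Schmidt, 1996). The new ingredient is a multiscale approximation with *nonnegative* weights, in which the fine scales carry little mass and therefore need little relative precision.

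Section 2 sets up the problem, Section 3 contains the lower bounds, and Section 4 the contraction rates. Auxiliary results are proved in the Appendix. Numbered statements of NP refer to the 2018 version.

## 2. Preliminaries and Notation

An observation has a continuous part $x\in\mathbb R^{d_x}$ and a discrete part $y\in\prod_{i=1}^{d_y}\mathcal Y_i$, where $\mathcal Y_i=\{(l-1/2)/N_i:l=1,\dots,N_i\}$ and $N_i\ge2$. Let $d=d_y+d_x$. Let $A_{y_i}$ be the interval of reals whose nearest point in $\mathcal Y_i$ is $y_i$, and put $A_y=\prod_iA_{y_i}$. A latent density $f$ on $\mathbb R^d$ induces

$$p(y,x)=\int_{A_y}f(\tilde y,x)\,d\tilde y.\tag{2.1}$$

The sample $(Y^n,X^n)$ is i.i.d. from $p_0$, which is induced by $f_0$. Both $f_0$ and the $N_i$ may depend on $n$. As in NP, $d_{TV}$ is the $L^1$ distance.

We write $|\cdot|$ for the maximum norm of a vector or the cardinality of a set. The standard normal density in any dimension is $\phi$, and $\phi(\cdot;\mu,\sigma)$ is the normal density with independent coordinates and standard deviations $\sigma$. Positive constants $c,C$ may change from line to line.

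Fix smoothness coefficients $\beta_1,\dots,\beta_d>0$ and let $b=\lceil\max_i\beta_i\rceil$. For $J\subset\{1,\dots,d_y\}$, define

$$J^c=\{1,\dots,d\}\setminus J,\qquad D=|J^c|,\qquad N_J=\prod_{i\in J}N_i,\qquad \beta_{J^c}^{-1}=\sum_{i\in J^c}\beta_i^{-1}.$$

Let $\tilde x\in\mathbb R^D$ collect the coordinates of $(\tilde y,x)$ in $J^c$. Let $\pi_{0J}$ be the probability mass function of $y_J$, and $f_{0|J}(\cdot|y_J)$ the conditional density of $\tilde x$. For a multi-index $j$ and an increment $u$, put

$$\langle j\rangle=\sum_ij_i/\beta_i,\qquad \rho(u)=\max_i|u_i|^{\beta_i},$$

so that $|u^j|\le\rho(u)^{\langle j\rangle}$.

**Definition 2.1.** Let $J^c\ne\emptyset$ and $\eta,s,B>0$. A density $f$ on $\mathbb R^D$ belongs to $\mathcal F_J(\eta,s,B)$ if there is a measurable $M:\mathbb R^D\to[1,\infty]$ with the following properties.

(i) If $M(x)<\infty$, then $f(x)>0$, and there is a polynomial $P_x(u)=1+\sum_{0<\langle j\rangle<1}c_j(x)u^j$ with $|c_j(x)|\le M(x)^{\langle j\rangle}$ such that

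$$\left|\frac{f(x+u)}{f(x)}-P_x(u)\right|\le M(x)\rho(u)\qquad\text{whenever }M(x)\rho(u)\le1 .$$

(ii) $\int\{M(x)^{2+\eta}+|x|^s\}f(x)\,dx\le B$.

Let $\mathcal P$ be the class of $p_0$ such that $f_{0|J}(\cdot|y_J)\in\mathcal F_J(\eta,s,B)$ for all $J$ with $J^c\neq\emptyset$ and all $y_J$ of positive probability.

For densities $f$ and $g>0$, define

$$\mathcal K(f,g)=\int f\{\log(f/g)+\log_+^2(f/g)\}=\int g\,\chi(f/g),\qquad \chi(t)=t\log t-t+1+t\log_+^2t .$$

**Lemma 2.1.**

(i) $\mathcal K$ does not increase when both arguments are integrated over cells as in (2.1).

(ii) If a density $g'$ satisfies $g'\ge e^{-t}g$ with $t\geq 0$, then $\mathcal K(f,g')\le t+2t^2+2\mathcal K(f,g)$.

(iii) For any prior $\Pi$ and $t>0$, with probability at least $1-1/(nt^2)$,

$$\int\prod_{l=1}^n\frac p{p_0}(Y_l,X_l)\,d\Pi(p)\ge e^{-8nt^2}\,\Pi\{\mathcal K(p_0,p)\le t^2\}.$$

*Proof.* Part (i) is Jensen's inequality for the convex function $\chi$. Part (ii) follows from $\log(f/g')\le t+\log(f/g)$. For (iii), the inequality $\log_+^2u\le4(\sqrt u-1)^2$ gives $\int f\log_+^2(g/f)\le4\int f\log(f/g)$. Hence the first two moments of $\log(f/g)$ under $f$ are at most $4\mathcal K(f,g)$, and Lemma 8.1 of Ghosal, Ghosh and van der Vaart (2000) applies. ∎

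## 3. Lower Bounds on Estimation Rates

The rate identified by NP is

$$\Gamma_n=\min_{J\subset\{1,\dots,d_y\}}\left[\frac{N_J}n\right]^{\beta_{J^c}/(2\beta_{J^c}+1)},\tag{3.1}$$

with exponent $1/2$ when $J^c=\emptyset$. Let $J_*$ be a minimizer. The choice $J=\emptyset$ shows that $\Gamma_n\to0$ however fast the $N_i$ grow. The following statement is NP's Theorem 3.1, transferred to our class.

**Theorem 3.1.** Suppose $J_*^c\ne\emptyset$ and $B$ is sufficiently large. There is $c>0$ such that, for all large $n$,

$$\inf_{\hat p}\sup_{p_0\in\mathcal P}P_0^n\{d_{TV}(\hat p,p_0)\ge c\Gamma_n\}\ge c .$$

The proof, in Appendix A.1, places NP's perturbations on a normal density.

Next consider the prior $\Pi_1$ of NP, Section 4.1. Under $\Pi_1$ the latent density is $\sum_{j=1}^m\alpha_j\phi(\cdot;\mu_j,\sigma)$, where

- $\Pi_1(m=i)\propto\exp\{-a_1i(\log i)^{\tau_1}\}$ for $i\ge2$, with $a_1>0$ and $\tau_1\ge0$;
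- the weights given $m$ are Dirichlet$(a_0/m,\dots,a_0/m)$;
- the coordinates of the $\mu_j$ and of $\sigma$ are independent of each other and of the rest.

We use only two further features of $\Pi_1$. The location densities are bounded below near zero, and $\Pi_1(1<\sigma_i^{-2}<1+t)\ge ct^C$ for $0<t<1$.

**Theorem 3.2.** Let $d_x=1$, let the $N_i$ be fixed, and put $\beta=\beta_d$, so that $\Gamma_n\asymp n^{-\beta/(2\beta+1)}$. For sufficiently large $B$, there are $c>0$ and a sequence $p_0=p_{0,n}\in\mathcal P$ such that

$$\Pi_1\left(d_{TV}(p,p_0)\le c\left[\frac{\log n}n\right]^{\beta/(2\beta+1)}\;\middle|\;Y^n,X^n\right)\xrightarrow{P_0^n}0 .$$

*Proof.* We follow the usual route of showing that a neighborhood of the truth has too little prior mass (Castillo, 2008). For a constant $A\geq1$ to be chosen, let $r=\lceil A(n/\log n)^{1/(2\beta+1)}\rceil$, $\omega=2\pi r$, and

$$f_0(\tilde y,x)=\phi(\tilde y)\phi(x)\{1+\tfrac12\omega^{-\beta}\sin\omega x\}.$$

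By Lemma A.1(ii), $p_0\in\mathcal P$.

Consider the event that $m=2$, all $|\mu_j|\le1/n$, and all $\sigma_i^{-2}\in(1,1+1/n)$. Its prior probability is at least $cn^{-C}$. On this event $|\log(\phi/f)(z)|\le C(1+|z|^2)/n$, and therefore $\mathcal K(f_0,f)\le C\omega^{-2\beta}$. Since $n\omega^{-2\beta}\le A^{-2\beta-1}r\log n$, Lemma 2.1 bounds the denominator of the posterior below by

$$cn^{-C}\exp(-CA^{-2\beta-1}r\log n)$$

with probability tending to one. Here $C$ does not depend on $A$.

Let $\mathcal B$ be the event that $m>n$ or that more than $r/4$ weights exceed $n^{-2}$. By Lemma A.2, $\Pi_1(\mathcal B)\le e^{-c_1r\log n}$ for large $n$, with $c_1$ independent of $A$. The numerator of the posterior probability of $\mathcal B$ has expectation at most $\Pi_1(\mathcal B)$. For large $A$, this posterior probability therefore tends to zero.

Off $\mathcal B$, the marginal density of $x$ is within $1/n$ in $L^1$ of a combination of at most $r/4$ normal densities with a common variance. Lemma A.3 then gives $d_{TV}(p,p_0)\ge c\,\omega^{-\beta}-1/n$. ∎

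## 4. Posterior Contraction Rates for a Multiscale Mixture of Normals

### 4.1. Model and Prior

A *design* is a triple $\mathcal D=(J,\nu,L)$ consisting of a set $J\subset\{1,\dots,d_y\}$, a vector $\nu$ of $d$ positive integers, and a positive integer $L$. Put

$$K=\prod_{i\in J^c}\nu_i,\qquad \operatorname{size}(\mathcal D)=(K+L)\prod_{i\in J}\nu_i,\qquad \Pi(\mathcal D)\propto e^{-\operatorname{size}(\mathcal D)} .$$

For $k=0,\dots,L$, the components of level $k$ have standard deviations $\sigma_k=(2^k/\nu_i)_{i\in J^c}$. Their locations lie in

$$\Lambda_k=\Big\{\mu\in\mathbb R^D:\ |\mu|\le2^{k/2},\ \ \mu_i\in\frac{2^k}{(k+1)\nu_i}\,\mathbb Z\ \text{ for }i\in J^c\Big\}.$$

Given $\mathcal D$, the latent density is

$$f(\tilde y_J,\tilde x)=\sum_\kappa\pi_\kappa\,\phi\big(\tilde y_J;\kappa,(2^{-L}/\nu_i)_{i\in J}\big)\,f_\kappa(\tilde x),\tag{4.1}$$

where $\kappa$ runs over the grid $\prod_{i\in J}\{(l-1/2)/\nu_i:l=1,\dots,\nu_i\}$. The $f_\kappa$ are independent copies of

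$$g=w_{-1}\phi+\sum_{k=0}^Lw_k\sum_{\mu\in U_k}\alpha_{k\mu}\,\phi(\cdot;\mu,\sigma_k).\tag{4.2}$$

Each $U_k$ is uniformly distributed over the nonempty subsets of $\Lambda_k$. Given these sets, the vectors $(\pi_\kappa)$, $(w_k)$ and $(\alpha_{k\mu})_{\mu\in U_k}$ are independent Dirichlet$(1,\dots,1)$. If $J=\emptyset$, the sum in (4.1) has the single term $f_\kappa$. If $J^c=\emptyset$, the factor $f_\kappa$ is omitted. The observables follow (2.1).

The prior is one fixed distribution, determined by $d_y$ and $d_x$. Counting lattice points gives

$$|\Lambda_k|\le\prod_{i\in J^c}\{1+2(k+1)2^{-k/2}\nu_i\}\le1+C(k+1)2^{-k/2}K .\tag{4.3}$$

Thus (4.1) is a mixture of at most $C\operatorname{size}(\mathcal D)$ normal densities, all taken from a list determined by $\mathcal D$.

### 4.2. Assumptions on the Data Generating Process

Fix $J$. If $J^c=\emptyset$, we assume nothing. Otherwise we make one assumption.

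**Assumption 4.1.** $f_{0|J}(\cdot|y_J)\in\mathcal F_J(\eta,s,B)$ for every $y_J$ with $\pi_{0J}(y_J)>0$.

By Lemma A.1(i), NP's Assumptions 4.1, 4.3 and 4.4 (exponential tails, smoothness on $\mathbb R^D$, and moments of the derivatives and envelope) imply this for every $s$. We do not need their Assumption 4.2 on the latent tails or their restriction $N_J=o(n^{1-\nu})$. We also impose no regularity on the envelope $M$. Student densities with enough degrees of freedom are allowed, as are densities that vanish to a sufficiently high finite order.

### 4.3. Posterior Contraction Rates

Define

$$\epsilon_n=\begin{cases}[N_J/n]^{\beta_{J^c}/(2\beta_{J^c}+1)}&\text{if }J^c\ne\emptyset,\\[2pt] \{(N_J/n)\log(n/N_J)\}^{1/2}&\text{if }J^c=\emptyset.\end{cases}$$

**Theorem 4.1.** For all $\beta_1,\dots,\beta_d,\eta>0$ there is a finite $s$ with the following property. For every $B$ there are constants $\bar M$ and $c_0>0$ such that, if $N_J/n\le c_0$ and Assumption 4.1 holds for $J$, then

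$$\Pi\Big(d_{TV}(p,p_0)>\bar M\epsilon_n\ \text{ or }\ \operatorname{size}(\mathcal D)>\bar Mn\epsilon_n^2\;\Big|\;Y^n,X^n\Big)\le e^{-n\epsilon_n^2}$$

with $P_0^n$-probability at least $1-\bar M/(n\epsilon_n^2)$. The constants do not depend on $n$, $N_1,\dots,N_{d_y}$, or $f_0$.

**Corollary 4.1.** Let $s$ be as in Theorem 4.1. Suppose $J_*^c\ne\emptyset$, which always holds when $d_x\ge1$. Then

$$\sup_{p_0\in\mathcal P}E_0^n\,\Pi\big(d_{TV}(p,p_0)>\bar M\Gamma_n\,\big|\,Y^n,X^n\big)\to0 .$$

With probability tending to one uniformly over $\mathcal P$, the posterior mean of $p$ is within $(\bar M+1)\Gamma_n$ of $p_0$.

To see this, apply the theorem with $J=J_*$. We have $N_{J_*}/n\le\Gamma_n^2\to0$, and $n\Gamma_n^2=N_{J_*}\Gamma_n^{-1/\beta_{J_*^c}}$ grows at least as a power of $1/\Gamma_n$. By convexity, the error of the posterior mean is at most $\bar M\Gamma_n+2e^{-n\Gamma_n^2}$.

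Together with Theorem 3.1, the corollary shows that $\Gamma_n$ is the minimax rate over $\mathcal P$ and that the posterior attains it adaptively. The posterior also concentrates on mixtures with $O(n\Gamma_n^2)$ components.

### 4.4. Proof of Posterior Contraction Results

The main step is a prior thickness bound with no logarithmic factor.

**Theorem 4.2.** Let $J^c\ne\emptyset$, and let Assumption 4.1 hold with $s$ large enough, depending only on $(d,\beta_1,\dots,\beta_d,\eta)$. For all sufficiently small $\epsilon$, uniformly in $f_0$ and the $N_i$,

$$\Pi\{\mathcal K(p_0,p)\le C\epsilon^2\}\ge\exp\{-CN_J\epsilon^{-1/\beta_{J^c}}\}.$$

If $J^c=\emptyset$, the same holds with lower bound $\exp\{-CN_J\log(1/\epsilon)\}$.

*Proof of Theorem 4.1.* At $\epsilon=\epsilon_n$, both lower bounds in Theorem 4.2 are at least $e^{-Cn\epsilon_n^2}$, and $n\epsilon_n^2\geq1$. By Lemma 2.1(iii), the denominator of the posterior exceeds $e^{-C_1n\epsilon_n^2}$ with probability at least $1-C/(n\epsilon_n^2)$.

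Let $\bar m=C_2n\epsilon_n^2$. At most $2^{d_y}\bar m^{d+1}$ designs have size at most $\bar m$. Consequently $\Pi\{\operatorname{size}(\mathcal D)>\bar m\}\le Ce^{-\bar m/2}$. For each design of size at most $\bar m$, the possible densities $p$ lie in a linear space of dimension at most $C\bar m$.

Apply Lemma A.9 to each such space with $r=\bar M\epsilon_n$, and let $\varphi$ be the maximum of the resulting tests. Then $E_0^n\varphi\le e^{C\bar m-nr^2/32}$. If $\mathcal B$ is the event in the theorem and $\bar M\ge C_2$, Fubini's theorem gives

$$E_0^n\Big[(1-\varphi)\int_{\mathcal B}\prod_l\frac p{p_0}(Y_l,X_l)\,d\Pi\Big]\le e^{-nr^2/8}+Ce^{-\bar m/2}.$$

Choose $C_2$ and then $\bar M$ so that this is at most $e^{-(C_1+2)n\epsilon_n^2}$ and $E_0^n\varphi\le e^{-n\epsilon_n^2}$. By Markov's inequality, outside an event of probability $2e^{-n\epsilon_n^2}$, the numerator is at most $e^{-(C_1+1)n\epsilon_n^2}$. ∎

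#### 4.4.1. Proof of Theorem 4.2 for $J^c\ne\emptyset$

For a constant $\gamma>0$ chosen in Lemma A.6, take the design with the given $J$ and

$$\nu_i=N_i\ \ (i\in J),\qquad \nu_i=\lceil\epsilon^{-1/\beta_i}\rceil\ \ (i\in J^c),\qquad L=\lceil\gamma\log_2(1/\epsilon)\rceil.\tag{4.4}$$

Then $K\asymp\epsilon^{-1/\beta_{J^c}}$ and $L^2\le CK$. The design has prior probability at least $e^{-CN_JK}$, and $\kappa$ runs over the values of $y_J$.

Appendix A.2 approximates each conditional density by a mixture of the form (4.2). In that approximation, level $k$ has mass at most $e^{C(k+1)}\epsilon$, so its weights need only be correct to relative precision $e^{-C(k+1)}$. The cost in log prior probability is of order $k+1$ per component, in place of the usual $\log n$. By (4.3), the total cost is of order $K$.

Precisely, Lemma A.8 and independence show that, with probability at least $e^{-CN_JK}$,

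$$\mathcal K\big(f_{0|J}(\cdot|\kappa),f_\kappa\big)\le C\epsilon^2\qquad\text{for all $\kappa$ with }\pi_{0J}(\kappa)>0 .$$

By Lemma A.4(i), the independent event $\pi\ge(1-\epsilon^2)\pi_{0J}$ has probability $\epsilon^{2(N_J-1)}\ge e^{-CN_JK}$. The normal factor centered at $\kappa$ in (4.1) puts mass at most $2d\,e^{-4^L/8}\le\epsilon^2$ outside the cell of $\kappa$.

On these events, $p\ge(1-\epsilon^2)^2\bar p$, where $\bar p$ is obtained from $\pi_{0J}(y_J)f_{y_J}(\tilde x)$ by integrating the remaining latent coordinates over their cells. Lemma 2.1(i) gives $\mathcal K(p_0,\bar p)\le C\epsilon^2$. Lemma 2.1(ii) then gives $\mathcal K(p_0,p)\le C\epsilon^2$. ∎

#### 4.4.2. Proof of Theorem 4.2 for $J^c=\emptyset$

Take $\nu_i=N_i$ and $L=\lceil\log_2(1/\epsilon)\rceil$, and require $\pi\ge(1-\epsilon^2)p_0$. This has prior probability at least $\exp\{-CN_J\log(1/\epsilon)\}$. As above, it implies $p\ge(1-\epsilon^2)^2p_0$, and hence $\mathcal K(p_0,p)\le C\epsilon^2$. ∎

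## 5. Future Work

We have not removed the factor $\log^{1/2}(n/N)$ in the purely discrete case without smoothing, and we have not sought the smallest admissible $s$. It would also be useful to replace the lattices by freely varying locations, which calls for a different construction of tests.

## Appendix

### A.1. Proofs and Auxiliary Results for Lower Bounds

**Lemma A.1.**

(i) NP's Assumptions 4.1, 4.3 and 4.4 imply our Assumption 4.1 for some $\eta>0$ and every $s$, with a suitable $B$.

(ii) Let $f=\phi t$ be a density on $\mathbb R^D$ with $t\ge1/2$. Suppose $|\partial^j(t-1)|\le C_0\theta^{1-\langle j\rangle}$ for some $\theta\in(0,1]$ and all $j$ of total order at most $b$. Then $f\in\mathcal F_J(\eta,s,B)$, with $B$ independent of $\theta$.

*Proof.* (i) Write $f=f_{0|J}(\cdot|y_J)$, and let $\tilde L$ be NP's Hölder envelope. Their anisotropic Taylor expansion proceeds one coordinate at a time. For $|u|\le1$, each of its remainder terms is at most $C\tilde L(x)|u^j||u_i|^{\beta_i(1-\langle j\rangle)}\le C\tilde L(x)\rho(u)$. Hence Definition 2.1(i) holds with

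$$M=C\max\Big\{1,\ \tilde L/f,\ \max_{0<\langle j\rangle<1}(|\partial^jf|/f)^{1/\langle j\rangle}\Big\}$$

on $\{f>0\}$ and $M=\infty$ elsewhere. Their Assumption 4.4 bounds $\int M^{2+\eta}f$ for some $\eta>0$, and their Assumption 4.1 bounds all moments, uniformly in $y_J$.

(ii) We first show that $t(x+u)$ differs by at most $C\rho(u)$ from the sum of its Taylor terms with $\langle j\rangle<1$. If $\rho(u)\le\theta$, use Taylor's formula with remainder of total order $b$. Each term with $\langle j\rangle\ge1$, including the remainder, is at most $C\theta^{1-\langle j\rangle}\rho(u)^{\langle j\rangle}\le C\rho(u)$. If $\rho(u)>\theta$, then $t-1$ and each of its Taylor terms with $\langle j\rangle<1$ are at most $C\rho(u)$.

Let $M_0=(1+|x|)^b$. On $\{M_0\rho(u)\le1\}$ we have $|u|\le1/(1+|x|)$. There the derivative of order $j$ of $u\mapsto\phi(x+u)/\phi(x)$ is bounded by $CM_0^{\langle j\rangle}$. This function therefore has an expansion with coefficients at most $CM_0^{\langle j\rangle}$ and remainder at most $CM_0\rho(u)$.

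Multiply the two expansions and move the terms with $\langle j\rangle\ge1$ into the remainder. Definition 2.1 then holds with $M=CM_0$. ∎

*Proof of Theorem 3.1.* For a small constant $a>0$, the construction in Section 3 and the Appendix of NP provides smooth functions $v_0=0,v_1,\dots,v_R$ with the following properties.

- They are supported in $[0,1]^d$ and integrate to zero in each coordinate.
- They satisfy $|\partial^jv_l|\le C_ja\Gamma_n^{1-\langle j\rangle}$, because their bandwidths are at least $\Gamma_n^{1/\beta_i}$.
- Their images under (2.1) are at mutual $L^1$ distances at least $ca\Gamma_n$.
- Their number satisfies $\log R\ge cn\Gamma_n^2$.

Put $f_l=\phi+v_l$. Since $\phi\ge c$ on the unit cube, the Kullback–Leibler divergence of the sample under $f_l$ from the sample under $\phi$ is at most $Ca^2n\Gamma_n^2$. This is at most $(\log R)/10$ for small $a$. Theorem 2.5 of Tsybakov (2009) gives the bound, provided the hypotheses lie in $\mathcal P$.

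The conditional density given $y_J$ is $\phi+\bar v_l$, where $\bar v_l=\int_{A_{y_J}}v_l\,d\tilde y_J\big/\int_{A_{y_J}}\phi$ and $A_{y_J}=\prod_{i\in J}A_{y_i}$. The denominator is at least a constant times the volume of the part of $A_{y_J}$ in the unit cube. Hence $\bar v_l/\phi$ obeys the derivative bounds of Lemma A.1(ii) with $\theta=\Gamma_n$. ∎

**Lemma A.2.** Under $\Pi_1$, given $m$, the probability that at least $k$ weights exceed $n^{-2}$ is at most $C(C\log n/k)^k$. Also $\Pi_1(m>n)\le Ce^{-cn}$.

*Proof.* Write $\alpha_j=\xi_j/\xi$ with independent $\xi_j\sim\text{Gamma}(a_0/m)$ and $\xi=\sum_j\xi_j$. The variable $\xi\sim\text{Gamma}(a_0)$ is independent of $\alpha$. Therefore

$$P(\alpha_1,\dots,\alpha_k>n^{-2})\,P(\xi>1)\le P(\xi_1>n^{-2})^k\le(C\log n/m)^k .$$

The last step uses $\Gamma(a_0/m)\ge cm$. Multiply by $\binom mk\le(em/k)^k$. The second claim follows from the form of the prior on $m$. ∎

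**Lemma A.3.** Let $g$ be a linear combination of $k\le r/4$ univariate normal densities with a common variance $\sigma^2$, and let $\omega=2\pi r$. Then

$$\int\big|g(x)-\phi(x)\{1+\tfrac12\omega^{-\beta}\sin\omega x\}\big|\,dx\ge\frac{\phi(1)}{4\pi}\,\omega^{-\beta}.$$

*Proof.* We have $e^{x^2/(2\sigma^2)}(g-\phi)=\sum_{j\le k}c_je^{t_jx}-\phi(0)e^{ax^2}$ for some constants. If $a=0$, this exponential sum vanishes identically or has at most $k$ zeros. If $a\ne0$, the operator $\prod_j(d/dx-t_j)$ maps it to $e^{ax^2}$ times a polynomial of degree $k$. By Rolle's theorem it then has at most $2k$ zeros.

Thus $g-\phi$ does not change sign on at least $r/2$ of the $r$ periods of $\sin\omega x$ in $[0,1]$. On one half of each such period the sine has the opposite sign. That half contributes at least $\phi(1)\omega^{-\beta-1}$ to the integral. ∎

### A.2. Proofs and Auxiliary Results for Posterior Contraction Rates

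#### A.2.1. Prior Thickness

**Lemma A.4.** Let $\alpha$ be Dirichlet$(1,\dots,1)$ with $m$ coordinates, let $\alpha^*$ be a probability vector, and let $0<t<1$.

(i) $P\{\alpha\ge(1-t)\alpha^*\}=t^{m-1}$.

(ii) $P\{|\alpha_j-\alpha_j^*|\le t\alpha_j^*\text{ for all }j\}\ge(t/e^2)^m\prod_j(m\alpha_j^*)$.

*Proof.* The event in (i) is a translate of the simplex scaled by $t$. For (ii), write $\alpha_j=\xi_j/\sum_l\xi_l$ with independent standard exponentials, and require $\xi_j\in[m\alpha_j^*,(1+t)m\alpha_j^*]$ for all $j$. ∎

For the rest of this subsection, fix $f\in\mathcal F_J(\eta,s,B)$ and the design (4.4), and write $x$ for $\tilde x$. We rescale so that the finest bandwidth is one:

$$S=\operatorname{diag}(1/\nu_i)_{i\in J^c},\qquad F(z)=f(Sz)/K .$$

Then $F$ is a density and $\rho(Sv)\le\epsilon(1+|v|)^b$. Define

$$\delta=\frac\eta{3+\eta},\qquad \ell=\epsilon^{-\delta/(4b)},\qquad \omega_k(v)=(1+2^{-k}|v|)^b,$$

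$$r_k(z)=\inf_{z'}\,\epsilon M(Sz')(2^k+|z-z'|)^b,\qquad e_k=r_kF .$$

The function $r_k$ measures the relative error of polynomial approximation at scale $2^k$. From its definition,

$$\epsilon\le r_k(z)\le2^{kb}\epsilon M(Sz),\qquad r_k\le r_{k+1}\le2^br_k,\qquad r_k(z+v)\le r_k(z)\omega_k(v).\tag{A.1}$$

Let

$$\Omega_k=\{x:|x|\le2^{k/2},\ f(x)\ge2^{-k(s+D)/2}\},$$

$$\Omega_k'=\{x:|x|\le2^{k/2-1},\ f(x)\ge2\cdot2^{-k(s+D)/2}\},$$

$$G=\{z:M(Sz)\le\epsilon^{\delta-1},\ Sz\in\Omega_L'\},\qquad G_i=G+[-i\ell,i\ell]^D .$$

We always take $\gamma<\delta/(8b)$, so that $4^L\le\ell$ for small $\epsilon$. Constants $H$, $\gamma$, $H_1$ and $s$ will be chosen in this order. The constants $c,C$ in Lemma A.5, and in the choice of $H$, depend only on $d$ and the $\beta_i$. All statements hold for $\epsilon$ below a threshold that may depend on every fixed constant, but not on $f$.

**Lemma A.5.** Let $0\le k\le L$, $z\in G_2$ and $|v|\le\ell$.

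(i) $r_k(z)\omega_k(v)\le C\epsilon^{\delta/2}$ and $|F(z+v)/F(z)-1|\le C\epsilon^{\delta/(2b)}$.

(ii) There is a polynomial $Q$ of degree at most $b$, depending on $k$ and $z$, such that $|F(z+v)-Q(v)|\le Ce_k(z)\omega_k(v)$. Moreover $|Q(u)|\le CF(z)\omega_k(u)$ for all $u\in\mathbb R^D$.

(iii) $F(z)$ is bounded below by a fixed power of $\epsilon$.

*Proof.* Taking $z'\in G$ within $2\ell$ of $z$ in the definition of $r_k$ gives

$$r_k(z)\omega_k(v)\le\epsilon^\delta(3\ell)^b(2\ell)^b=6^b\epsilon^{\delta/2}.$$

Now choose $z'$ that attains the infimum up to a factor of two. For every $u$,

$$M(Sz')\,\rho\big(S(z+u-z')\big)\le2r_k(z)\omega_k(u).$$

Since $\langle j\rangle\ge1/b$ for $j\neq0$, Definition 2.1(i) implies

$$|f(x+u)/f(x)-1|\le C\{M(x)\rho(u)\}^{1/b}\qquad\text{if }M(x)\rho(u)\le1.\tag{A.2}$$

Comparing both $F(z+v)$ and $F(z)$ with $F(z')$ proves (i).

For (ii), take $Q(u)=F(z')P_{Sz'}(S(z+u-z'))$, and use $|P_x(u)|\le C\{1+M(x)\rho(u)\}$.

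For (iii), two applications of (i) give $F(z)\ge2^{-L(s+D)/2}/(2K)$. ∎

Call a quantity *negligible* if it is at most $e^{-c\ell}$ times a fixed power of $1/\epsilon$. By Lemma A.5(iii), on $G_2$ such a quantity is smaller than $\epsilon^2F$.

Let $\Xi$ be a centered normal density with covariance $t4^kI$, for a fixed $t$. Since $4^k\le\ell$, both $\sup_{|v|>\ell}\Xi(v)$ and $\int_{|v|>\ell}\Xi\,\omega_k$ are negligible. Also $\int_{|v|\le\ell}\Xi\,\omega_k^{\pm1}$ lies between two positive constants. By (A.1) and Lemma A.5(i),

$$\frac{e_k(z)}{2\omega_k(v)}\le e_k(z+v)\le2\omega_k(v)e_k(z),\qquad z\in G_2,\ |v|\le\ell.\tag{A.3}$$

We evaluate Gaussian convolutions below by splitting the integral at $|v|=\ell$ and using these facts.

Let $\psi_k$ be the $N(0,4^kI)$ density, and let $\Phi_k$ denote convolution with $\psi_k*\psi_k$. Note that $\Phi_{k+1}=\Phi_k^4$.

**Lemma A.6 (Positive decomposition).** There are $\gamma>0$ and $H_1\ge1$, depending only on $d$, the $\beta_i$ and $\eta$, and functions $\lambda_0,\dots,\lambda_L$ with $\|\lambda_k\|_1\le C$, such that on $G_2$

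$$\Big|\sum_{k=0}^L\Phi_k\lambda_k-F\Big|\le Ce_0,\qquad e_k\le\lambda_k\le\min\{H_1^{k+1}e_k,\,2F\},\qquad \lambda_L\ge F/2 .$$

*Proof.* Let $V$ be a fixed polynomial in $\Phi_k$. Lemma A.5 and (A.3) give three estimates on $G_2$.

(a) If $V$ annihilates polynomials of degree at most $b$, then $|VF|\le Ce_k$. To see this, subtract $Q$ from $F(z+\cdot)$.

(b) If $V1=1$, then $VF=F\{1+O(\epsilon^{\delta/(2b)})\}$.

(c) $\Phi_ke_k$ and $\Phi_k^3e_{k+1}$ lie between $ce_k$ and $Ce_k$. The far parts are negligible because $\|e_k\|_1\le2^{kb}\epsilon B\le1$.

Put $T_k=\sum_{j=0}^b(\mathrm{Id}-\Phi_k)^j$. The operator $\mathrm{Id}-\Phi_k$ lowers the degree of a polynomial, so $T_k$ inverts $\Phi_k$ on polynomials of degree at most $b$. Consequently $\Phi_0T_0-\mathrm{Id}$ and $T_k-\Phi_k^3T_{k+1}$ annihilate these polynomials.

For a constant $H>1$, define

$$g_k=T_kF-H^{k+1}e_k,\qquad \lambda_k=g_k-\Phi_k^3g_{k+1}\ \ (k<L),\qquad \lambda_L=g_L .$$

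The sum $\sum_k\Phi_k\lambda_k$ telescopes to $\Phi_0g_0$. By (a) and (c), this is $F+O(e_0)$ on $G_2$.

For $k<L$,

$$\lambda_k=(T_k-\Phi_k^3T_{k+1})F+H^{k+2}\Phi_k^3e_{k+1}-H^{k+1}e_k .$$

Hence on $G_2$,

$$(cH^{k+2}-H^{k+1}-C)e_k\le\lambda_k\le CH^{k+2}e_k .$$

Fix $H$ with $H(cH-1)\ge C+1$. Then $\lambda_k\ge e_k$.

Next fix $\gamma<\delta/(8b)$ with $\gamma\log_2H\le\delta/4$. Then $H^{L+2}\le C\epsilon^{-\delta/4}$. By Lemma A.5(i), $H^{k+2}r_k\le C\epsilon^{\delta/4}$ on $G_2$ for all $k\le L$. This gives $\lambda_k\le F$ for $k<L$. Together with (b), it also gives $e_L\le F/2\le\lambda_L\le2F$.

Since $r_L\ge\epsilon\ge2^{-L/\gamma}$, we have $\lambda_L\le2\cdot2^{L/\gamma}e_L$. A single $H_1$ therefore serves for all $k\le L$.

Finally, $\|\lambda_k\|_1\le C+2H^{L+2}2^{(L+1)b}\epsilon B\le C$ for small $\epsilon$. ∎

Put $H_2=2^bH_1$. By (A.1), $H_1^{k+1}e_k(z)\le H_2^{k+1}\epsilon M(Sz)F(z)$. We now fix $s$ so that

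$$s\ge\max\{6/\gamma,\,24/\delta\},\qquad 2^{s\eta/(8+4\eta)}\ge2H_2 .\tag{A.4}$$

There are finitely many sets $J$, so one $s$ serves for all of them. From here on, constants may depend on $s$ and $B$.

Markov's inequality and the volume of the cube in $\Omega_k'$ give $\int_{(\Omega_k')^c}f\le(2^sB+2)2^{-ks/2}$. Use Hölder's inequality, (A.4), and the identity $(1-\delta)(2+\eta)=2+\delta$ to obtain

$$\Big(\int_{(\Omega_k')^c}M^2f\Big)^{1/2}\le C(2H_2)^{-k},\qquad \int_{G^c}F\le C\epsilon^{2+\delta}.\tag{A.5}$$

To discretize, let $h_k=2^k/(k+1)\in[1,2^k]$, and define

$$a_{k\mu}=h_k^D(\psi_k*\lambda_k)(\mu)\quad(\mu\in h_k\mathbb Z^D),\qquad U_k^*=\{\mu\in h_k\mathbb Z^D\cap G_1:S\mu\in\Omega_k\}.$$

Then $SU_k^*\subset\Lambda_k$, and $|a_{k\mu}|\le C$ for every $\mu$. For $\mu\in G_1$, Lemma A.6 and (A.3) give

$$c\,e_k(\mu)\le h_k^{-D}a_{k\mu}\le C\min\{H_1^{k+1}e_k(\mu),F(\mu)\},\qquad h_L^{-D}a_{L\mu}\ge cF(\mu).\tag{A.6}$$

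In particular, the weights on $U_k^*$ are positive.

**Lemma A.7 (Finite approximation).** Let $t_k=(2H_2)^{-k-1}$, and suppose $|\tilde a_{k\mu}-a_{k\mu}|\le t_ka_{k\mu}$ for $\mu\in U_k^*$. Define

$$q=\sum_{k=0}^L\sum_{\mu\in U_k^*}\tilde a_{k\mu}\psi_k(\cdot-\mu),\qquad \tilde q=q+\frac{\epsilon^2\phi(S\,\cdot)}K,\qquad W=\int\tilde q .$$

Then $\mathcal K(F,\tilde q/W)\le C\epsilon^2$.

*Proof. Step 1: lattice error.* We have

$$\psi_k(z-\mu)\psi_k(\mu-z')=(\psi_k*\psi_k)(z-z')\,\phi\big(\mu;(z+z')/2,2^{k-1/2}\big).$$

By Poisson summation, $h_k^D$ times the sum of the last factor over $\mu\in h_k\mathbb Z^D$ equals $1+O(e^{-\pi^2(k+1)^2})$, uniformly in $z$ and $z'$. Integrating against $\lambda_k(z')$ gives, for $z\in G$,

$$\begin{aligned}\Big|\sum_{\mu\in h_k\mathbb Z^D}a_{k\mu}\psi_k(z-\mu)-\Phi_k\lambda_k(z)\Big|&\le Ce^{-\pi^2(k+1)^2}\Phi_k|\lambda_k|(z)\\&\le Ce^{-\pi^2(k+1)^2}H_2^{k+1}\epsilon M(Sz)F(z).\end{aligned}$$

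*Step 2: the error on $G$.* Let $z\in G$. Lattice points with $|\mu-z|>\ell$ contribute negligibly, both to $q(z)$ and to the sum in Step 1. The other points lie in $G_1$. Since $h_k\le2^k$, we have $\sum_\mu h_k^D(\omega_k\psi_k)(z-\mu)\le C$. Thus (A.3) and (A.6) give

$$\sum_{|\mu-z|\le\ell}a_{k\mu}\psi_k(z-\mu)\le CH_2^{k+1}\epsilon M(Sz)F(z).$$

If $Sz\in\Omega_k'$, all the points in this sum belong to $U_k^*$. Indeed $|S(\mu-z)|\le\ell\epsilon^{1/b}\le1/2$, and $F(\mu)\ge F(z)/2$.

Combining these facts with Step 1 and Lemma A.6, we get

$$\frac{|q(z)-F(z)|}{F(z)}\le C\epsilon M(Sz)\Big[1+\sum_{k=0}^LH_2^{k+1}\big(e^{-\pi^2(k+1)^2}+t_k+\mathbf 1\{Sz\notin\Omega_k'\}\big)\Big].$$

The first two series are bounded independently of $L$. By Minkowski's inequality and (A.5),

$$\int_G(q-F)^2/F\le C\epsilon^2.\tag{A.7}$$

Every $z\in G$ satisfies $Sz\in\Omega_L'$. Keeping only level $L$ in $q$ and using the last bound in (A.6) therefore gives $q\ge cF$ on $G$.

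*Step 3: the mass off $G$.* For $\mu\in U_k^*$ and $|z-\mu|\le\ell$, (A.6) and Lemma A.5(i) give $\tilde a_{k\mu}\le Ch_k^DF(z)$. These terms contribute at most $C(L+1)F(z)$ to $q(z)$. The remaining terms have negligible integral, because there are at most $C(K+L)$ components and their weights are bounded. Hence

$$\int_{G^c}q\le C(L+1)\epsilon^{2+\delta}\le\epsilon^2.\tag{A.8}$$

*Step 4: the divergence.* On bounded intervals, $\chi(t)\le C(t-1)^2$. Since $\tilde q\ge cF$ on $G$, (A.7) gives

$$\int_G\tilde q\,\chi(F/\tilde q)\le C\int_G\frac{(F-q)^2}F+C\int(\tilde q-q)\le C\epsilon^2 .$$

By (A.2), $f\ge f(x)/2$ on a box around $x$ of volume $cM(x)^{-1/\beta_{J^c}}$. Thus $f\le CM^{1/\beta_{J^c}}$, and

$$1+\log_+(F/\tilde q)\le Y:=C\{\log(1/\epsilon)+\log M(Sz)+|Sz|^2\}.$$

It follows that $\tilde q\,\chi(F/\tilde q)\le\tilde q+FY^2$. Apply Hölder's inequality with exponent $6/\delta$, which is allowed because $s\ge24/\delta$:

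$$\int_{G^c}FY^2\le C\log^2(1/\epsilon)\,\epsilon^{(2+\delta)(1-\delta/6)}\le\epsilon^2 .$$

With (A.8), this proves $\int\tilde q\,\chi(F/\tilde q)\le C\epsilon^2$. Also $|W-1|\le C\epsilon$, by (A.5), (A.7) and (A.8). Since $\log W\le W-1$,

$$\mathcal K(F,\tilde q/W)\le2\int\tilde q\,\chi(F/\tilde q)+2(W-1)^2\le C\epsilon^2.\qquad∎$$

**Lemma A.8.** Given the design (4.4), the random density $g$ in (4.2) satisfies $\mathcal K(f,g)\le C\epsilon^2$ with probability at least $e^{-CK}$.

*Proof.* Put $W_k=\sum_{\mu\in U_k^*}a_{k\mu}$, $W=\epsilon^2+\sum_kW_k$, and $w^*=(\epsilon^2,W_0,\dots,W_L)/W$. Consider the following three requirements.

1. $U_k=SU_k^*$ for every $k$ with $U_k^*\neq\emptyset$.
2. $w\ge(1-\epsilon^2)w^*$.
3. $|W_k\alpha_{k,S\mu}-a_{k\mu}|\le t_ka_{k\mu}$ for all $k$ and all $\mu\in U_k^*$.

Under these requirements, $g(Sz)/K\ge(1-\epsilon^2)\tilde q(z)/W$, where $\tilde q$ is as in Lemma A.7 with $\tilde a_{k\mu}=W_k\alpha_{k,S\mu}$. Lemmas A.7 and 2.1(ii) then give $\mathcal K(f,g)\le C\epsilon^2$.

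By (4.3), the first requirement has probability at least $2^{-\sum_k|\Lambda_k|}\ge e^{-CK}$. By Lemma A.4(i), the second has probability $\epsilon^{2(L+1)}\ge e^{-CK}$.

For the third, compare $e_k(\mu)$ with the values of $e_k$ on the lattice cell around $\mu$. From (A.3) and (A.6),

$$W_k\le CH_1^{k+1}\int e_k\le CH_2^{k+1}\epsilon .$$

For $\mu\in U_k^*$, (A.6) and the definition of $\Omega_k$ give

$$a_{k\mu}\ge c\,\epsilon F(\mu)\ge c\,\epsilon\,2^{-k(s+D)/2}/K .$$

The factors $\epsilon$ cancel in the ratio, and so $a_{k\mu}/W_k\ge e^{-C(k+1)}/K$.

Let $m=|U_k^*|\le|\Lambda_k|$. By Lemma A.4(ii), minus the log conditional probability of the third requirement at level $k$ is at most

$$C(k+1)m+m\log(K/m)\le C(k+1)|\Lambda_k|+2\sqrt{K|\Lambda_k|}.$$

By (4.3), the sum of these bounds over $k\le L$ is at most $C(K+L^2+L\sqrt K)\le CK$. ∎

#### A.2.2. Tests

The following is a standard finite-dimensional construction, in the spirit of Yatracos (1985).

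**Lemma A.9.** Let $V$ be a linear space of integrable functions of dimension at most $m$, and let $r>0$. There is a test $\varphi\in\{0,1\}$ such that $E_0^n\varphi\le9^{m+1}e^{-nr^2/32}$, and $E_p^n(1-\varphi)\le e^{-nr^2/8}$ for every density $p\in V$ with $d_{TV}(p,p_0)>r$.

*Proof.* The $L^1$ unit sphere of the span of $V$ and $p_0$ has a $1/4$-net with at most $9^{m+1}$ elements. Reject if, for some $u$ in the net, the sample mean of $\operatorname{sign}u$ exceeds its $P_0$-mean by more than $r/4$.

Given $p$, choose $u$ in the net within $1/4$ of $(p-p_0)/d_{TV}(p,p_0)$. Then $\int(p-p_0)\operatorname{sign}u\ge3r/4$. Both error bounds now follow from Hoeffding's inequality. ∎
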